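\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\om}{\omega}
\newcommand{\e}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\ib}{{\bar\imath}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem{exem}{Example}

\title{Einstein Lorentzian 3-nilpotent Lie groups\\ with nondegenerate center of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

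\begin{document}
\maketitle

\begin{abstract}
We show that, up to a flat factor, Einstein Lorentzian 3-nilpotent Lie groups with nondegenerate center exist exactly in dimensions 6 to 24, and Ricci-flat ones exactly in dimensions 6 to 14. Positive scalar curvature occurs in every dimension from 9 to 24.
\end{abstract}

\section{Introduction}
Einstein Lorentzian nilpotent Lie algebras fall into two classes. Those with degenerate center are Ricci-flat double extensions of abelian Euclidean algebras, by a theorem of Boucetta and Tibssirte \cite{BT1}. This class contains all the 2-step examples, studied earlier in \cite{B,GB}. Much less is known when the center is nondegenerate. Nonzero scalar curvature is then possible, as an 8-dimensional 5-step example of Conti and Rossi shows \cite{CR1}. For constructions and obstructions in arbitrary signature, see \cite{CR2,C}.

The closest earlier result is the main theorem of \cite{BT2}. It states that an Einstein Lorentzian 3-step nilpotent Lie algebra with \emph{one-dimensional} nondegenerate center is Ricci-flat, and is either $\mathrm L_{6,19}(-1)$ or a member of the 7-dimensional family $147E$, with an explicit metric. That paper also gives a Ricci-flat family of dimension 10 with 4-dimensional center, and leaves larger centers open.

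Here we remove the hypothesis on the dimension of the center $Z$. Call $\h$ \emph{reduced} if $Z\subset[\h,\h]$. Every algebra in our class is the orthogonal product of a reduced one and an abelian Euclidean one, and the second factor is trivial unless the metric is Ricci-flat. The \emph{type} of a reduced algebra is
\[(m,s,p)=\big(\dim\h/[\h,\h],\ \dim[\h,\h]/Z,\ \dim Z\big).\]
The algebras classified in \cite{BT2} have types $(3,2,1)$ and $(3,3,1)$. We restrict the type by contracting the Jacobi identity with the structure tensors of a timelike vector. For existence we use explicit models and deformations of Ricci-flat algebras.

\begin{theo}\label{main}
Let $\h$ be a reduced Einstein Lorentzian 3-step nilpotent Lie algebra with nondegenerate center, of type $(m,s,p)$ with $p\ge2$. Then $m=4$, and one of the following holds.

$(i)$ $\h$ is Ricci-flat, $2\le s\le6$ and $2\le p\le4$. All these $15$ types occur, and the algebras with $p=4$ are exactly those described in Theorem \ref{four}.

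$(ii)$ $\h$ has strictly positive scalar curvature, $2\le s\le5$ and $2\le p\le3s$. All these $38$ types occur, with the possible exception of $(4,2,2)$, $(4,2,5)$ and $(4,2,6)$.
\end{theo}

\begin{co}\label{cor}
Reduced Einstein Lorentzian 3-step nilpotent Lie algebras with nondegenerate center exist exactly in dimensions $6,\dots,24$, and their centers take exactly the dimensions $1,\dots,15$. For the Ricci-flat ones these ranges are $6,\dots,14$ and $1,\dots,4$. Non Ricci-flat ones exist in every dimension $9,\dots,24$.
\end{co}

Thus the implication ``Einstein $\Rightarrow$ Ricci-flat'' of \cite{BT2} fails as soon as $\dim Z=2$, and three is the least nilpotency step of a non Ricci-flat Einstein Lorentzian Lie algebra. We know of no earlier Lorentzian example of this step. We do not decide the three exceptional types in $(ii)$. In particular, non Ricci-flat examples of dimension 8 remain open.

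\paragraph{Outline of the paper} Section 2 sets up the Einstein equations. Section 3 proves all the restrictions on the type. Section 4 deals with Ricci-flat algebras. Section 5 constructs the remaining examples by deformation and completes the proof of Theorem \ref{main}.

\section{Preliminaries}
We identify vectors with covectors, and 2-forms with skew-symmetric maps through $F(x,y)=\ip{Fx}{y}$. For an orthonormal basis $(e_i)$ of a Euclidean space, the forms $e_{ij}=e_i\wedge e_j$, $i<j$, are orthonormal. Thus $|F|^2=\frac12\tr F^*F$ and $|Fx|\le|F||x|$. For linear maps between different Euclidean spaces we use $\ip B{B'}=\tr B^*B'$.

In an orthonormal basis with signs $\e_i$, the Ricci curvature of a nilpotent Lie algebra is
\begin{equation}\label{ric}
2\,\mathrm{ric}(u,v)=\sum_{i<j}\e_i\e_j\ip{[e_i,e_j]}u\ip{[e_i,e_j]}v-\sum_i\e_i\ip{[u,e_i]}{[v,e_i]}.
\end{equation}

Let $\h$ be Lorentzian and 3-step nilpotent, with nondegenerate center $Z$ and $2\Ric=\ell\,\Id$. By \cite[Section 3]{BT1}, $Z$ is Euclidean and $[\h,\h]$ is Lorentzian. So there is an orthogonal splitting $\h=V\oplus W\oplus Z$ with $W\oplus Z=[\h,\h]+Z$, where $V$ is Euclidean and $W$ is Lorentzian. Let $m,s,p$ be the three dimensions. The bracket is determined by
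\[\ip{[x,y]}w=J_w(x,y),\qquad\ip{[x,y]}z=D_z(x,y),\qquad[w,x]=B_wx\in Z\]
for $x,y\in V$, $w\in W$, $z\in Z$. The map $w\mapsto J_w$ is injective; we write $J_W$ for its image.

Take orthonormal bases $(z_k)$ of $Z$ and $(w_a)_{0\le a<s}$ of $W$, with $\e_0=-1$, and abbreviate to $J_a,B_a,D_k$. By \eqref{ric}, the Jacobi identity and the Einstein equation read as follows (compare \cite[Section 3]{BT2}):
\begin{gather}
\textstyle\sum_a\e_aJ_a\wedge B_a^*z_k=0,\label{J}\\
\textstyle\sum_a\e_a(J_a^*J_a+B_a^*B_a)+\sum_kD_k^*D_k=-\ell\,\Id_V,\label{V}\\
\ip{J_a}{J_b}-\ip{B_a}{B_b}=\ell\e_a\delta_{ab},\label{W}\\
\textstyle\ip{D_k}{D_l}+\sum_a\e_a\ip{B_a^*z_k}{B_a^*z_l}=\ell\delta_{kl},\label{Z}\\
\textstyle\ip{J_a}{D_k}=0,\qquad\sum_kD_kB_a^*z_k=0.\label{M}
\end{gather}
Put $\tau=\sum\e_a|J_a|^2$, $\sigma=\sum\e_a|B_a|^2$ and $d=\sum|D_k|^2$. Taking traces gives $2\tau+\sigma+2d=-\ell m$, $\tau-\sigma=\ell s$ and $\sigma+d=\ell p$. Hence
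\begin{equation}\label{tr}
\tau=-\ell(m+s+2p),\qquad\sigma=-\ell(m+2s+2p),\qquad d=\ell(m+2s+3p).
\end{equation}
So $\ell\ge0$, as was shown in \cite{BT2}, and $\ell=0$ if and only if $D=0$.

Following \cite{BT2}, we view $\h$ as the central extension of $\g=\h/Z=V\oplus W$ by the cocycles $\om_z=D_z+\sum_a\e_aw_a\wedge B_a^*z$. Let $\cN$ be the orthogonal of $J_W$ in $\Lambda^2V$. Let $\cK\subset W\wedge V$ be the kernel of $w\wedge x\mapsto J_w\wedge x$, and put $\cH=\cN\oplus\cK$. With $\om_k=\om_{z_k}$, equations \eqref{J}--\eqref{M} are equivalent to
\begin{gather}
\om_k\in\cH,\qquad\ip{\om_k}{\om_l}=\ell\delta_{kl},\label{H1}\\
\textstyle2\Ric_\g-\sum_k\om_k^*\om_k=\ell\,\Id_\g.\label{H2}
\end{gather}

The kernel of $z\mapsto\om_z$ splits off as an abelian factor, and it vanishes if $\ell\ne0$. A vector $w+z$ orthogonal to $[\h,\h]$ has $J_w+\om_z=0$, so $J_w=\om_z=0$ by \eqref{M}. Thus $\h$ is reduced exactly when $z\mapsto\om_z$ is injective. Conversely, a solution of \eqref{J}--\eqref{M} defines a reduced Einstein 3-step nilpotent algebra of type $(m,s,p)$ provided that
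\begin{equation}\label{nd}
\textstyle\bigcap_w\ker J_w=0,\quad\text{and the maps } w\mapsto J_w,\ w\mapsto B_w,\ z\mapsto\om_z\text{ are injective.}
\end{equation}

Finally, let $E$ be an endomorphism of $\g$ preserving $V$ and $W$, extended to a derivation of the exterior algebra. Call $E$ \emph{compatible} if $EJ_w=J_{Ew}$ for all $w$. Pairing \eqref{V} and \eqref{W} with $E$ and subtracting gives, as a consequence of \eqref{H2} alone,
\begin{equation}\label{der}
\textstyle\sum_k\ip{E\om_k}{\om_k}=-\ell\tr E.
\end{equation}
This is a form of the known orthogonality of the Ricci operator to derivations \cite{L,CR1}.

\section{Einstein Lorentzian 3-step nilpotent Lie algebras with center of dimension at least two}
In this section $\h$ satisfies the hypotheses of Theorem \ref{main}. The form $\ip{J_w}{J_{w'}}$ is positive definite, so we can choose $(w_a)$ so that the $J_a$ are pairwise orthogonal. By \eqref{W} the $B_a$ are then pairwise orthogonal too. We rescale so that $|J_0|=1$, and let the index $i$ run over $1,\dots,s-1$. By \eqref{W} and \eqref{tr},
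\begin{equation}\label{mass}
\textstyle|B_0|^2=1+\ell,\qquad\sum_i|J_i|^2\le1,\qquad\sum_i|B_i|^2\le1,\qquad\sum_i|J_i|^2+d\ge1+\ell.
\end{equation}

\begin{theo}\label{gen}
$J_0$ is invertible, $m=4$ and $2\le s\le6$.
\end{theo}

\begin{proof}
Equation \eqref{J} says that $\sum_a\e_a\big(J_a(x,y)B_ay'+J_a(y,y')B_ax+J_a(y',x)B_ay\big)=0$. Contracting it with $J_0(y,y')$, or with $B_0y'$, we get
\begin{gather}
\textstyle B_0(x+J_0^2x)=\sum_iB_iJ_0J_ix,\label{c1}\\
\textstyle(1+\ell)J_0(x,y)=\sum_a\e_a\big(\ip{B_ax}{B_0J_ay}-\ip{B_ay}{B_0J_ax}\big).\label{c2}
\end{gather}
Write $J_0=\sum_{k=1}^q\sqrt{t_k}\,x_k\wedge y_k$ with orthonormal vectors, $t_1\ge\dots\ge t_q>0$ and $\sum t_k=1$. Let $x$ be a unit vector with $J_0^2x=-tx$, and let $z$ be a unit vector with $B_0x=|B_0x|z$. Pairing \eqref{c1} with $z$, and evaluating \eqref{V} at $x$, gives
\begin{gather}
\textstyle(1-t)^2|B_0x|^2\le t_1\gamma\sum_i|J_ix|^2,\qquad\text{where }\gamma=\sum_i|B_i^*z|^2\le1,\label{e1}\\
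\textstyle\ell+\sum_i(|J_ix|^2+|B_ix|^2)+\sum_k|D_kx|^2=t+|B_0x|^2.\label{e2}
\end{gather}

\emph{Step 1: $J_0$ is invertible.} Suppose $t=0$. If $B_0x=0$, then $x$ is central by \eqref{e2}, which is impossible. So $0<|B_0x|^2\le\gamma(|B_0x|^2-\ell)$, which forces $\ell=0$ and $\gamma=1$. By \eqref{mass}, every $B_i^*$ vanishes on $z^\perp$. Since $D=0$, \eqref{Z} shows that $B_0^*$ does too. As $\h$ is reduced, this gives $p=1$, a contradiction.

Hence $m=2q$. If $q=1$, then $s=1$ and $D=0$, so $\ell=0$ while $\tau=-1$, contrary to \eqref{tr}. Suppose from now on that $q\ge3$.

\emph{Step 2: the main inequality.} Put
\[c_k=\frac{|B_0x_k|^2+|B_0y_k|^2}{1+\ell},\quad r_k=\sum_i\frac{|B_ix_k|^2+|B_iy_k|^2}{t_k},\quad M_k=\sum_i\frac{|B_0J_ix_k|^2+|B_0J_iy_k|^2}{(1+\ell)^2}.\]
By \eqref{mass}, $\sum c_k=1$, $\sum t_kr_k\le1$ and $\sum M_k\le1$. Equation \eqref{c2} at $(x_k,y_k)$ and the Cauchy--Schwarz inequality give
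\begin{equation}\label{e3}
(1-c_k)^2\le r_kM_k.
\end{equation}
For $k\ge3$ we have $t_1\le1-2t_k\le(1-t_k)^2$. So \eqref{e1} gives $|B_0x|^2\le\sum_i|J_ix|^2$ for $x=x_k,y_k$, and then \eqref{e2} gives $r_k\le2$. Put $b=1-t_1>t_2$ and $\delta=\sum_{k\ge2}t_k(2-r_k)$. It follows that
\begin{equation}\label{e4}
\textstyle\delta\le t_2\sum_{k\ge2}(2-r_k),\qquad t_1r_1\le1-2b+\delta.
\end{equation}
By \eqref{e3}, $2\theta_k(1-c_k)-\theta_k^2r_k\le M_k$ for all real $\theta_k$. Sum these inequalities with $\theta_1=\theta$ and $\theta_k=\frac12$ for $k\ge2$. Using $q\ge3$ and \eqref{e4}, we obtain
\begin{equation}\label{key}
2\theta(1-c_1)+c_1-\theta^2r_1+\frac{\delta}{4t_2}\le1\qquad(\theta\in\R).
\end{equation}
For $\theta=\frac12$ this says $\delta\le t_2r_1$. With \eqref{e4} we deduce $b\le\frac12$.

\emph{Step 3: $c_1\le\delta$.} Let $Q=\{x_1,y_1\}^\perp$. Split a 2-form $F\perp J_0$ as $F'+F''+F'''$, with $F'\in\R\,x_1\wedge y_1$, $F'''\in\Lambda^2Q$ and $F''$ mixed. Orthogonality gives $t_1|F'|^2\le b|F'''|^2$, so $|F'|\le|F'''|$. Hence the trace of $F^*F$ over $Q$ is $|F''|^2+2|F'''|^2\ge|F|^2$. Apply this to all $J_i$ and $D_k$, and take the trace of \eqref{V} over $Q$. By \eqref{mass},
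\[(1+\ell)+(2b-\delta)\le2b+(1+\ell)(1-c_1),\]
which proves the claim.

\emph{Step 4: conclusion.} If $\delta>0$, then $t_1\delta\le t_2t_1r_1<b(1-2b+\delta)$, that is, $(1-2b)(b-\delta)>0$. If $\delta=0$, then $c_1=0$, so $r_1>0$ by \eqref{e3}, and $b<\frac12$ by \eqref{e4}. In both cases $0\le c_1\le\delta<b<\frac12$. For $\theta=t_1$, the left side of \eqref{key} is at least
\[1+(1-2b)(b-c_1)+\delta\Big(\frac1{4t_2}-t_1\Big).\]
This exceeds $1$ because $4t_1t_2\le1$, a contradiction.

So $m=4$ and $s\le\dim\Lambda^2V=6$. Moreover $\Id+J_0^2$ is invertible and $B_0\ne0$, so \eqref{c1} excludes $s=1$.
\end{proof}

\begin{pr}\label{center}
If $\ell=0$, then $p\le4$. If $\ell>0$, then $s\le5$ and $p\le3s$.
\end{pr}

\begin{proof}
If $\ell=0$, the $\om_z$ form a totally isotropic subspace of $W\wedge V$, which has index 4.

Let $\ell>0$. Then $D\ne0$, so $\cN\ne0$ and $s\le5$. The map $x\mapsto J_0\wedge x$ is onto $\Lambda^3V$, so $\dim\cH=(6-s)+(4s-4)=3s+2$. The $\om_k$ span a Euclidean subspace, while $\cK$ contains a timelike vector because $\sigma<0$. Thus $p\le3s+1$.

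Assume $p=3s+1$. Then $\cH$ is Lorentzian. Choose $\om_*=D_*+\beta_*\in\cN\oplus\cK$ orthogonal to all $\om_k$, with $\ip{\om_*}{\om_*}=-\ell$; in particular $\beta_*$ is timelike. The tensor $\sum\om_k\otimes\om_k-\om_*\otimes\om_*$ is $\ell$ times the inverse metric of $\cH$. Its $\cN\otimes\cN$ part gives $|D_*|^2=d-\ell(6-s)>0$. Its $\cN\otimes\cK$ part vanishes, so \eqref{M} gives $\beta_*\in W\wedge\ker D_*$. Hence, in a suitable orthonormal basis of $V$,
\[D_*\in\R e_{12},\qquad\beta_*=u_3\wedge e_3+u_4\wedge e_4\quad(u_3,u_4\in W),\qquad J_W\subset e_{12}^\perp.\]

Let $\varphi$ be any linear form on $e_{12}^\perp\subset\Lambda^2V$ with $\varphi(e_{34})=1$. Define $E$ on $V$ by $Ee_3=e_3$, $Ee_4=e_4$, $Ee_1=2e_1+\xi_1$ and $Ee_2=2e_2+\xi_2$. There is a unique choice of $\xi_1,\xi_2\in\mathrm{span}(e_3,e_4)$ such that $EF=3F-\varphi(F)e_{34}$ on $e_{12}^\perp$. If $E$ preserves $J_W$, it extends to a compatible endomorphism with positive eigenvalues. Then $\sum\ip{E\om_k}{\om_k}-\ip{E\om_*}{\om_*}$ is $\ell$ times the trace of $E$ on $(\Lambda^2V\oplus\cK)/J_W$, and so is positive. By \eqref{der},
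\begin{equation}\label{neg}
\ip{E\om_*}{\om_*}<-\ell\tr E<-4\ell.
\end{equation}

If $e_{34}\notin J_W$, choose $\varphi$ vanishing on $J_W$. Then $\ip{E\om_*}{\om_*}=-4\ell$, contradicting \eqref{neg}. So $e_{34}=J_u$ for some $u$, and every $\varphi$ is allowed. Now
\[\ip{E\om_*}{\om_*}=-4\ell-\varphi(J_v),\qquad v=\ip u{u_3}u_3+\ip u{u_4}u_4.\]
Thus $\varphi(J_v)>0$ for every $\varphi$, so $v$ is a nonzero multiple of $u$. Rotate $(e_3,e_4)$ so that $\ip u{u_3}=0$. Then $u_4\in\R u$, and $\beta_*\in\cK$ gives $J_{u_3}\wedge e_3=0$. So $J_{u_3}$ and $J_{u_4}$ are both decomposable. One of $u_3,u_4$ is timelike; call it $w$ and write $J_w=x\wedge y$. Then $w\wedge x$ and $w\wedge y$ span a negative definite plane in $\cK$. This is impossible, since $\cH$ is Lorentzian.
\end{proof}

\section{Ricci-flat Lorentzian 3-step nilpotent Lie algebras}
Orient $V=\R^4$ and write $\tilde F$ for the Hodge dual of $F$. Let $F_1,F_2,F_3$ be anticommuting self-dual complex structures, and let $F_4,F_5,F_6$ be anticommuting anti-self-dual ones. The two triples commute with each other. The identity and the nine products $F_\alpha F_\beta$, $\alpha\le3<\beta$, form an orthogonal basis of the symmetric endomorphisms of $V$.

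\begin{theo}\label{four}
Let $r_1,\dots,r_6$ be real numbers with sum zero, exactly one of which is negative. Let $W$ have an orthonormal basis $(w_\alpha)_{r_\alpha\ne0}$ with $\e_\alpha=\operatorname{sign}r_\alpha$. Let $Z$ be Euclidean and let $N:Z\to V$ be injective with
\[NN^*=\tfrac12\Id+\sum_{\alpha\le3<\beta,\ r_\alpha=r_\beta=0}m_{\alpha\beta}F_\alpha F_\beta\qquad(m_{\alpha\beta}\in\R).\]
Then $J_\alpha=\sqrt{|r_\alpha|}\,F_\alpha$, $B_\alpha^*=\tilde J_\alpha N$ and $D=0$ define a reduced Ricci-flat algebra of type $(4,\dim W,\dim Z)$. Every Ricci-flat algebra of Theorem \ref{main} with $p=4$ arises in this way.
\end{theo}

\begin{proof}
In dimension four, \eqref{J} is equivalent to $\sum\e_a\tilde J_aB_a^*=0$. Let $\h$ be Ricci-flat with $p=4$. The $\om_z$ form a maximal totally isotropic subspace $U$ of $W\wedge V$, so $U^\perp$ is positive semidefinite with radical $U$. The map $Xv=\sum\e_aw_a\wedge\tilde J_av$ is injective because $J_0$ is invertible, and it takes values in $U^\perp$. Since $\sum_l\ip{Xe_l}{Xe_l}=2\tau=0$, its image is $U$. Therefore $\sum\e_a\tilde J_a^2=0$, and $B_a^*=\tilde J_aN$ for an isomorphism $N$.

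The first relation says that $\sum\e_aJ_a\otimes J_a$ has trace zero and no component in $\Lambda^+\otimes\Lambda^-$. For a suitable choice of the $F_\alpha$, this tensor equals $\sum r_\alpha F_\alpha\otimes F_\alpha$ with $\sum r_\alpha=0$. Since $w\mapsto J_w$ is injective, $W$ and $J$ have the stated form.

For such $J$, and $B_\alpha^*=\tilde J_\alpha N$ with any $N$, equations \eqref{J}, \eqref{Z} and \eqref{M} hold with $\ell=0$ and $D=0$. Write $NN^*=\mu\Id+\sum_{\alpha\le3<\beta}m_{\alpha\beta}F_\alpha F_\beta$. Equation \eqref{W} says that $\mu=\frac12$ and that $m_{\alpha\beta}=0$ whenever $r_\alpha r_\beta\ne0$. Equation \eqref{V} reads $\sum r_\alpha F_\alpha NN^*F_\alpha^*=0$, that is, $m_{\alpha\beta}(r_\alpha+r_\beta)=0$. Together these are the stated condition on $N$. Condition \eqref{nd} is immediate.
\end{proof}

The choice $NN^*=\frac12\Id$ gives the types $(4,s,4)$ for $2\le s\le6$. The choice $\frac12(\Id+F_3F_6)$ gives $(4,s,2)$ for $2\le s\le4$. The choice $\frac12\Id+\frac14(F_2F_5+F_3F_6)$, with eigenvalues $1,\frac12,\frac12,0$, gives $(4,2,3)$.

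In the next construction, as for nice Lie algebras \cite{CR2}, a grading removes the off-diagonal part of the Ricci tensor.

\begin{pr}\label{three}
There are Ricci-flat algebras of type $(4,s,3)$ for $3\le s\le6$.
\end{pr}

\begin{proof}
Let $e_0,\dots,e_3$ and $z_1,z_2,z_3$ be orthonormal, and let $W=W_1\oplus W_2\oplus W_3$ be an orthogonal sum. Let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$. Choose numbers with $x_{ij}^2+x_{ik}^2=1$ and vectors $f_i,h_i$ spanning $W_i$. Choose an isometry $w\mapsto w'$ of $W_i$ preserving $f_i\otimes f_i+h_i\otimes h_i$. For $w\in W_i$ put
\begin{gather*}
[e_0,e_i]=f_i,\qquad[e_j,e_k]=h_i,\qquad[w,e_0]=\ip w{h_i'}z_i,\\
[w,e_i]=0,\qquad[w,e_j]=x_{ik}\ip w{f_i'}z_k,\qquad[w,e_k]=-x_{ij}\ip w{f_i'}z_j.
\end{gather*}
This bracket is graded by $\mathbb Z_2^2$, with $e_0$ in degree zero and $e_i,W_i,z_i$ in the $i$-th nonzero degree. So the off-diagonal parts of \eqref{V} and \eqref{Z} hold. Equations \eqref{W} and \eqref{M} hold by construction.

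Write $\phi_i=\ip{f_i}{f_i}$, $\phi_i'=\ip{f_i}{f_i'}$, $\eta_i=\ip{h_i}{h_i}$ and $\eta_i'=\ip{h_i}{h_i'}$. Then \eqref{Z} and \eqref{J} become
\begin{equation}\label{klein}
\eta_i=-x_{ji}^2\phi_j-x_{ki}^2\phi_k,\qquad\eta_i'=-x_{ji}\phi_j'-x_{ki}\phi_k'.
\end{equation}
The diagonal of \eqref{V} reads $\sum_i(\phi_i+\eta_i)=0$ and $\phi_k+\eta_i+\eta_j+x_{ij}^2\phi_i+x_{ji}^2\phi_j=0$, and both follow from \eqref{klein}.

We take the identity as isometry on $W_1$ and $W_3$, and $(x_{12},x_{13})=(\frac45,\frac35)$. We let $f_1,h_1$ be a basis of a Lorentzian plane $W_1$, which allows any values of $\phi_1$ and $\eta_1$. Then \eqref{nd} holds. The spaces $W_2,W_3$ will be Euclidean.

For $s=3,4$, take the identity on $W_2$ as well, and set $x_{21}=x_{31}=1$, $h_2=h_3=0$, $\phi_1=0$, $\phi_2=1$, $\phi_3=s-3$, $\eta_1=2-s$. This solves \eqref{klein}.

For $s=5,6$, take $\phi_1=-1$, $\phi_3=T$ large, $(x_{21},x_{23})=(\frac{12}{13},\frac5{13})$, $x_{32}=\xi/T$ with $0\le\xi\le\frac45$, and $x_{31}>0$. Define $\eta_i,\eta_i'$ by \eqref{klein}. The requirements $\eta_1=\eta_1'$ and $\eta_3=\eta_3'$ determine $\phi_2$ and $\phi_2'$. As $T\to\infty$, uniformly in $\xi$,
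\[\tfrac5{13}\phi_2\to\tfrac{78}{175},\qquad\phi_2'/\phi_2\to\tfrac{12}{13},\qquad\eta_3\to\tfrac9{25}-\tfrac6{35}>0,\qquad\eta_2\to\tfrac{112}{175},\qquad\eta_2'=\tfrac45-\xi.\]
For large $T$, the intermediate value theorem gives $\xi$ with $\eta_2^2-\eta_2'^2=\phi_2^2-\phi_2'^2>0$. These four numbers are realized in $W_2=\R^2$ by the reflection in the first axis and
\[f_2=\tfrac1{\sqrt2}\Big(\sqrt{\phi_2+\phi_2'},\sqrt{\phi_2-\phi_2'}\Big),\qquad h_2=\tfrac1{\sqrt2}\Big(\sqrt{\eta_2+\eta_2'},-\sqrt{\eta_2-\eta_2'}\Big).\]
The tensor $f_2\otimes f_2+h_2\otimes h_2$ is diagonal, so the reflection preserves it. Finally, choose $f_3,h_3$ of the prescribed lengths, parallel for $s=5$ and independent for $s=6$.
\end{proof}

\section{Einstein Lorentzian 3-step nilpotent Lie algebras with positive scalar curvature}
We first find a Ricci-flat algebra of type $(4,3,2)$ at which the relevant equations are nondegenerate.

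Let $V=V_1\oplus V_2$, where each $V_i$ is a copy of $\R^2$ with basis $e_1,e_2$ and rotation $I$, so that $Ie_1=e_2$ and $Ie_2=-e_1$. Put $\ka=1/\sqrt3$, $r_1=1+\ka$ and $r_2=1-\ka$. Let $W_0$ have an orthogonal basis $f_0,f_1,f_2$ with square norms $-1,r_1,r_2$.

Consider triples $X=(j,\beta_1,\beta_2)$, with $j:V_1\times V_2\to W_0$ bilinear and $\beta_i:V_i\to W_0$ linear. We regard $j$ as a 2-step bracket and $\beta_i$ as the 2-form $\sum_l\beta_ie_l\wedge e_l$. For $\om_i=\beta_i$ and $\ell=0$, equations \eqref{J}--\eqref{W} amount to $\Phi(X)=0$, where, for $u\in V_1$ and $v\in V_2$,
\begin{gather*}
\textstyle\Phi_1(v)=\sum_l\ip{j(e_l,v)}{\beta_1Ie_l},\qquad\Phi_2(u)=\sum_l\ip{j(u,e_l)}{\beta_2Ie_l},\\
\textstyle\Phi_3(u)=\sum_l\ip{j(u,e_l)}{j(u,e_l)}+\ip{\beta_1u}{\beta_1u},\qquad\Phi_4(v)=\sum_l\ip{j(e_l,v)}{j(e_l,v)}+\ip{\beta_2v}{\beta_2v},\\
\textstyle\Phi_5=\sum_{k,l}j(e_k,e_l)^{\otimes2}-\sum_{i,l}(\beta_ie_l)^{\otimes2}\in S^2W_0.
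\end{gather*}
Let $\rho$ be the reflection of $W_0$ with $\rho f_0=-f_0$. Define $X_0$ by
\begin{gather*}
j(u,v)=u_1v_1f_1+u_2v_2f_2+(u_1v_2-u_2v_1)f_0,\qquad\beta_1=\sqrt{3/8}\;b,\qquad\beta_2=\rho\beta_1,\\
be_1=\ka f_1-f_2+r_1f_0,\qquad be_2=f_1+\ka f_2+r_2f_0.
\end{gather*}

\begin{Le}\label{reg}
$\Phi(X_0)=0$, and $\Phi$ is a submersion at $X_0$.
\end{Le}

\begin{proof}
The values $\Phi_1(e_1)$ and $\Phi_1(e_2)$ are multiples of $r_1-r_1$ and $r_2-r_2$. The two terms of $\Phi_3$ have matrices $\mathrm{diag}(\ka,-\ka)$ and $\mathrm{diag}(-\ka,\ka)$. The same holds for $\Phi_2$ and $\Phi_4$, since $j(v,u)=\rho j(u,v)$. Both sums in $\Phi_5$ equal $f_1^{\otimes2}+f_2^{\otimes2}+2f_0^{\otimes2}$.

A linear form on the target of $\Phi$ can be written as
\[\tfrac12\big(\tr H_1\Phi_3+\tr H_2\Phi_4-\ip L{\Phi_5}\big)-\sqrt{8/3}\,\big(\Phi_1(\psi_1)+\Phi_2(\psi_2)\big),\]
with $H_1,H_2,L$ self-adjoint and $\psi_i\in\R^2$. It annihilates the image of $d\Phi$ at $X_0$ exactly when
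\begin{gather}
j(H_1u,v)+j(u,H_2v)-Lj(u,v)=\ip{\psi_1}v\,bIu+\ip{\psi_2}u\,\rho bIv,\label{k1}\\
bH_1u+Lbu=-\tfrac83j(Iu,\psi_1),\qquad bH_2u+\rho L\rho\,bu=-\tfrac83j(Iu,\psi_2).\label{k2}
\end{gather}
This system is invariant under exchanging the indices $1,2$ and replacing $L$ by $\rho L\rho$. So we may assume $(H_2,\psi_2,\rho L\rho)=\pm(H_1,\psi_1,L)$. Write $H_1=\left(\begin{smallmatrix}h_1&h\\h&h_2\end{smallmatrix}\right)$ and $\psi_1=(x,y)$. We evaluate \eqref{k1} at $(e_1,e_1)$, $(e_2,e_2)$ and $(e_1,e_2)$.

\emph{Sign $+$.} Here $Lf_0\in\R f_0$, and we find
\[Lf_1=2(h_1-x)f_1-2\ka xf_2,\qquad Lf_2=2\ka yf_1+2(h_2-y)f_2,\qquad h=y-\ka x=x+\ka y.\]
Thus $r_1x=r_2y$, while the symmetry of $L$ gives $r_2x=-r_1y$. So $x=y=h=0$. Now \eqref{k2} gives $3\ka h_1=3\ka h_2=0$, and then $L=0$.

\emph{Sign $-$.} Here $Lf_0\perp f_0$, and we find $h_1-h_2=r_2y-r_1x$ together with
\[Lf_1=-2(h+r_2x)f_0,\quad Lf_2=2(h+r_1y)f_0,\quad Lf_0=-(h+y+\ka x)f_1+(h+x-\ka y)f_2.\]
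In the first equation of \eqref{k2}, the $f_1$-component at $e_1$ and the $f_2$-component at $e_2$ give
\[\ka h_1=\ka h+r_1(y+\ka x),\qquad\ka h_2=\ka h-r_2(x-\ka y).\]
The symmetry of $L$ and the two expressions for $h_1-h_2$ now yield
\[\begin{pmatrix}3+\ka&\frac73-\ka&1+\ka\\3-\ka&1-\ka&\frac73+\ka\\0&\frac53+\ka&\frac53-\ka\end{pmatrix}\begin{pmatrix}h\\x\\y\end{pmatrix}=0.\]
The determinant is $-160/9$. So $h=x=y=0$, and again all the unknowns vanish.
\end{proof}

\begin{theo}\label{deform}
There are algebras with $\ell>0$ of every type $(4,s,p)$ with $3\le s\le5$ and $2\le p\le3s$. There are Ricci-flat algebras of types $(4,5,2)$ and $(4,6,2)$.
\end{theo}

\begin{proof}
We add small brackets to $X_0$. Fix $q\in\{0,1\}$, $S\subset\{1,2\}$ and $\ell_0$ according to the following table, with $p=2$ when $\ell_0=0$.
\[\begin{array}{c|ccccc}s&3&4&5&5&6\\\hline\ell_0&1&1&1&0&0\\q&0&1&1&0&1\\S&\emptyset&\emptyset&\{1\}&\{1,2\}&\{1,2\}\end{array}\]
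Put $\ell=\ve^2\ell_0$ with $\ve$ small, and write $\ib=3-i$.

\emph{The bracket of $\g$.} Let $W'=W_0$ if $q=0$ and $W'=W_0\oplus\R f_3$ if $q=1$. Let $W=W'\oplus\bigoplus_{i\in S}\R n_i$. The new vectors are orthonormal, spacelike and orthogonal to $W_0$. For $w\in W_0$, let $J_w$ be given by $j$, where $X$ is near $X_0$. With $\Omega_i$ the area form of $V_i$, put
\[J_{f_3}=\ve Y\quad(Y\in V_1\wedge V_2),\qquad J_{n_i}=\ve a_i\Omega_i\quad(a_i\in\R).\]
Let $E_i$ act by $1$ on $V_i\oplus W'$, by $2$ on $n_i$, and by $0$ on $V_\ib$ and $n_\ib$. Both $E_i$ are compatible.

\emph{The first two cocycles.} Put $\theta_i=\Omega_i$ if $i\notin S$, and $\theta_i=n_i\wedge e_1$ with $e_1\in V_i$ if $i\in S$. Then $\theta_i\in\cH$. Fix a unit vector $(\xi_1,\xi_2)\in V$ such that $\beta_1\xi_1+\beta_2\xi_2=0$ at $X_0$. Set
\[\om_i=\beta_i+\ve q\,f_3\wedge\xi_i+\ve d_\ib\,\theta_\ib\qquad(i=1,2).\]
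The unknowns are $X$, $d_1$, $d_2$, the $a_i$ for $i\in S$, and $Y$ if $q=1$.

\emph{The other cocycles} (for $\ell_0=1$). Let $\cK_i=\cK\cap(W'\wedge V_i)$ and $\cH_i=\cK_i\oplus\R\theta_\ib$. At the base point $(\ve,X)=(0,X_0)$, the orthogonal of $\cK_1$ in $W'\wedge V_1$ consists of the forms $\sum_lj(Ie_l,v)\wedge e_l$, $v\in V_2$. Its Gram matrix is $\mathrm{diag}(\ka,-\ka)$, and $W'\wedge V_1$ has index 2. The same applies to $\cK_2$. So near the base point each $\cK_i$ is a smoothly varying Lorentzian space of dimension $4+2q$.

At the base point $\om_i=\beta_i$ is a nonzero isotropic vector of $\cK_i$. Choose $2+2q$ orthonormal spacelike vectors in $\cK_i\cap\beta_i^\perp$ and add $\theta_\ib$. By projection and Gram--Schmidt, extend these $3+2q$ vectors to a smooth orthonormal family in $\cH_i\cap\om_i^\perp$. We enlarge the union of the two families as follows.
\begin{itemize}
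\item If $s=3$, add a unit form in $V_1\wedge V_2$ orthogonal to $J_W$.
\item If $s=5$, add $n_1\wedge e_2$ with $e_2\in V_1$. Add also an orthonormal basis of the plane of cocycles $n_1\wedge v+\chi(v)$, $v\in V_2$. Here $\chi(v)=O(\ve)$ is determined by requiring that it lie in the orthogonal of $\cK_1$ in $W'\wedge V_1$.
\end{itemize}
In each case we have $3s-2$ orthonormal spacelike elements of $\cH$. They depend smoothly on the parameters, and only on $X$ when $\ve=0$. At the base point they are eigenvectors of $E_1$ and $E_2$ with nonnegative eigenvalues. Select $p-2$ of them, $\hat\om_3,\dots,\hat\om_p$, and put $\om_k=\ve\hat\om_k$.

\emph{The equations.} Each $\om_k$ sends each of the blocks $V_1,V_2,W',\R n_i$ into a single block, and distinct blocks into distinct blocks. So $\om_k^*\om_k$ preserves the blocks, and by \eqref{ric} so does $\Ric_\g$. We impose four groups of equations, all smooth in $\ve$.

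(a) The cocycle conditions for $\om_1,\om_2$, and \eqref{H2} on $V_1$, $V_2$ and $W_0$. They have the form $\Phi(X)=O(\ve^2)$.

(b) With $\nu_i=1$ for $i\notin S$ and $\nu_i=2$ for $i\in S$,
\[\textstyle2d_\ib^2-\nu_id_i^2=\ell_0(3+\tr E_i)+\sum_{k\ge3}\ip{E_i\hat\om_k}{\hat\om_k}\qquad(i=1,2).\]

(c) Equation \eqref{H2} on $n_i$, namely $a_i^2=\ell_0+d_i^2+\sum_{k\ge3}|\hat\om_kn_i|^2$.

(d) If $q=1$, the $f_3$-row of \eqref{H2}, namely
\[\textstyle\ip Y{J_w}=\ip{\beta_1\xi_1+\beta_2\xi_2}w+O(\ve)\ \ (w\in W_0),\qquad|Y|^2=1+\ell_0+\sum_{k\ge3}|\hat\om_kf_3|^2.\]

Conditions (a), (c) and (d) give \eqref{H2} and $\om_i\in\cH_i$. They therefore give all of \eqref{H1} except the norms of $\om_1$ and $\om_2$. For these, observe that
\[\ip{E_i\om_i}{\om_i}=2\ip{\om_i}{\om_i}-2\ve^2d_\ib^2,\qquad\ip{E_i\om_\ib}{\om_\ib}=\ip{\om_\ib}{\om_\ib}+\ve^2\nu_id_i^2.\]
So \eqref{der} and (b) give $2\ip{\om_i}{\om_i}+\ip{\om_\ib}{\om_\ib}=3\ell$ for $i=1,2$. Both norms are thus equal to $\ell$.

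\emph{Solving the equations.} At $\ve=0$ the system is triangular in $X$, $(d_1,d_2)$, $(a_i)$, $Y$. By Lemma \ref{reg}, $X_0$ is a regular zero of (a). If $\ell_0=1$, then (b) is linear in $(d_1^2,d_2^2)$ with positive right side, and the inverse of its matrix has positive entries because $\nu_1\nu_2<4$. So it has a nondegenerate solution with $d_i>0$. If $\ell_0=0$, both equations of (b) read $d_1^2=d_2^2$ for every $\ve$, and we fix $d_1=d_2=1$. Next, (c) has a nondegenerate solution $a_i>0$. Finally, (d) has a nondegenerate solution $Y\ne0$ on the line of $V_1\wedge V_2$ orthogonal to $J_{W_0}$.

The implicit function theorem now gives solutions for all small $\ve$. Condition \eqref{nd} holds for $\ve\ne0$. Indeed, $J_{f_0}$ is invertible. After dividing by $\ve$ the entries that belong to the new basis vectors, the $J_w$ are independent at the base point, and so are the $(z_1,z_2)$-components of the $B_w$. The $\om_k$ are independent by \eqref{H1} if $\ell>0$, and $\om_1,\om_2$ are independent in all cases.
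\end{proof}

For $s=2$ we deform the algebra $\mathrm L_{6,19}(-1)$ of \cite{BT2}, multiplied by an abelian factor.

\begin{pr}\label{two}
There are algebras with $\ell>0$ of types $(4,2,3)$ and $(4,2,4)$.
\end{pr}

\begin{proof}
Put $\ell=\ve^2$, $J_0=ae_{12}+be_{34}$ and $J_1=e_{13}$, where $a=\sqrt{1-\ve^2\alpha}$, $b=\ve\sqrt\beta$ and $\alpha,\beta>0$. We use coordinates $(n,S;\,y,t,P;\,x,R,Q)$ on $\cH\cong\R^8$, given by
\begin{gather*}
B_0^*z=\ve ye_1+ne_3,\qquad B_1^*z=\ve xe_1-ane_2+\ve te_3+\ve bye_4,\\
D_z=\ve\big(P(ae_{34}-be_{12})+Qe_{24}+Re_{23}+Se_{14}\big).
\end{gather*}
The metric of $\cH$, divided by $\ell$, is
\[-\alpha n^2+S^2-(1-b^2)y^2+t^2+(a^2+b^2)P^2+x^2+R^2+Q^2.\]
By \eqref{H1} we seek an orthonormal basis $(\om_k)$ of a $p$-dimensional subspace $\cZ$ on which this form is positive definite. For coordinates $f,g$, put $[fg]=\sum_kf(\om_k)g(\om_k)$, which does not depend on the basis.

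The off-diagonal part of \eqref{V}, together with \eqref{M}, amounts to
\begin{gather}
\begin{gathered}
a[nx]=\ve[SQ],\qquad[ny]=\ve([xt]+b[PR]+a[PS]),\qquad[nt]=\ve[PQ],\\
[nR]=-\ve b[Py],\qquad a[nP]=-\ve[Sy],\qquad a[nQ]=\ve([Sx]+a[Pt]),\\
[xy]+[PQ]=0,\qquad a[RP]+a\sqrt\beta\,[ny]=-b[PS],\qquad[Rt]=-b([Px]+[Qy]),
\end{gathered}\label{cross}\\
[RQ]=-b[ty].\label{RQ}
\end{gather}
The off-diagonal part of \eqref{W} is $\ve[xy]+[nt]=0$, which follows from \eqref{cross}. Introduce a further unknown $\nu$ and the equation $[nn]=1-\ve^2\nu$. Substitute it in the diagonal parts of \eqref{W} and \eqref{V}, and divide by $\ve^2$. The resulting equations are smooth in $\ve$. At $\ve=0$ they read, together with \eqref{RQ},
\begin{equation}\label{diag}
\begin{gathered}
{}[nn]=1,\qquad[RQ]=0,\qquad[yy]=\beta-\alpha+\nu+1,\qquad[xx]+[tt]=\alpha+\nu-1,\\
[yy]=\alpha+[xx]+[SS]+1,\qquad\nu=[QQ]+[RR]+1,\\
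\beta=[tt]+[RR]+[PP]+\nu+1,\qquad\beta=[SS]+[PP]+[QQ]+1.
\end{gathered}
\end{equation}
It suffices to find a regular zero of \eqref{cross} and \eqref{diag} at $\ve=0$.

Take $\cZ=\cZ_1\oplus\cZ_2\oplus\cZ_3$, with summands of dimensions $1$, $p-2$, $1$ in the three coordinate blocks. Then \eqref{cross} holds, and
\[[SS]=1+\alpha[nn],\qquad[tt]+[PP]-[yy]=p-2,\qquad[xx]+[RR]+[QQ]=1.\]
Linear elimination in \eqref{diag} first gives $[RQ]=0$ and $[xx]=[QQ]+3[RR]$. These have the nondegenerate solution $\cZ_3=\R(\sqrt3,1,0)$. The remaining equations become
\[\nu=\tfrac54,\quad\alpha=p+\tfrac{11}4,\quad\beta=3p+\tfrac{35}4,\quad[tt]=p+\tfrac94,\quad[yy]=2p+\tfrac{33}4,\quad[nn]=1.\]
They are solved by $\cZ_1=\R(1,\sqrt{1+\alpha})$ and
\[\cZ_2=\R(\sqrt{57},\sqrt{21},\sqrt{40})\ \text{ if }p=3,\qquad\cZ_2=(\sqrt{69},\sqrt{21},\sqrt{44})^\perp\ \text{ if }p=4.\]
These solutions are nondegenerate because no coordinate of these vectors vanishes.

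Now vary $\cZ$ by tilting $\om\in\cZ$ towards $\om'\in\cZ^\perp$, where $\om$ and $\om'$ lie in different blocks. To first order, this leaves \eqref{diag} unchanged and adds $f(\om)g(\om')+f(\om')g(\om)$ to $[fg]$. Suppose that a coordinate $f$ of the $i$-th block vanishes neither on $\cZ_i$ nor on the orthogonal of $\cZ_i$ in that block. Then the numbers $[fg]$, for $g$ in any other block, can be varied freely. This applies to $n$ against the last two blocks, and to $R$ against the second. It accounts for all the equations of \eqref{cross} except $[xy]+[PQ]=0$. That equation alone is varied by taking $\om\in\cZ_2$ with $P(\om)\ne0$ and $\om'$ on the $Q$-axis.

So the zero is regular, and there are solutions for small $\ve\ne0$. They satisfy \eqref{nd}, since $J_0$ is invertible and, by \eqref{W}, $B_0$ and $B_1$ are orthogonal with norms close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
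The sign of the scalar curvature comes from \eqref{tr}. The restrictions on the type are Theorem \ref{gen} and Proposition \ref{center}. The types in $(i)$ are realized by Theorem \ref{four}, Proposition \ref{three} and Theorem \ref{deform}. Those in $(ii)$ are realized by Theorem \ref{deform} and Proposition \ref{two}.

Since $\dim\h=m+s+p$, the types in $(i)$ give the dimensions $8,\dots,14$. The types in $(ii)$ have dimensions between $8$ and $24$, and those with $s\ge3$ give all of $9,\dots,24$ and all of $p=2,\dots,15$. By \cite{BT2}, the case $p=1$ contributes exactly the dimensions 6 and 7, with Ricci-flat metrics.
\end{proof}

We close with a Ricci-flat algebra of the largest possible dimension.

\begin{exem}
Let $V=Z=\R^4$, and let $w_1,\dots,w_6$ be orthonormal with $w_1$ timelike. For $x,y\in V$ put
\[[x,y]=-\sqrt5\,\ip{F_1x}yw_1+\sum_{\alpha=2}^6\ip{F_\alpha x}yw_\alpha,\]
and let $[w_1,x]=\sqrt{5/2}\,F_1x\in Z$ and $[w_\alpha,x]=\tilde F_\alpha x/\sqrt2\in Z$ for $\alpha\ge2$. This is Theorem \ref{four} with $r=(-5,1,1,1,1,1)$ and $N=-\Id/\sqrt2$. It is a reduced Ricci-flat Lorentzian 3-step nilpotent Lie algebra of dimension $14$.
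\end{exem}

\end{document}
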